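# The continuum threshold of light-light mesons, and their melting before deconfinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study light-light mesons at finite temperature $T$ in the chiral quark model with a linear potential of tension $\sigma(T)$, keeping the thermal occupation of the quark levels. We prove that, above a temperature $T_\chi$, the massless gap equation has only the chirally symmetric solution. The meson spectrum of this phase has been reported to be discrete. We show that it has a continuum, with the exact threshold $(\sigma/2T)\sqrt{J(J+1)+1-\eta}$ for spin $J$ and total helicity $\eta=0,1$. Each channel has finitely many bound states and loses them all while $\sigma$ is still positive. We bound the melting temperatures and find their exact large $J$ behaviour. A small current quark mass makes the spectrum discrete, and its levels fill the continuum in the chiral limit.

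## 1. Introduction

A central question on the QCD phase diagram is whether hadrons survive between chiral restoration and deconfinement. The Coulomb gauge quark model [1, 2] is suited to this question, since one linear potential both confines the quarks and generates their mass.

Bicudo, Cardoso and Cardoso [3] introduced the temperature through a string tension $\sigma(T)$, fitted to lattice data and vanishing at $T_c$. Their infrared prescription reduces the Matsubara sum to its $T=0$ value, and they concluded that all light hadrons melt together at $T_c$. They postponed the case of a Matsubara sum vanishing at zero momentum, expecting its effect to be secondary.

Glozman, Nefediev and Wagenbrunn [4, 5] have since kept the thermal factor, evaluated at the infrared finite quark energy (see [6, 7] for related gap equations). They found numerically that chiral symmetry is restored at $T\simeq0.084\sqrt\sigma$, and that the low spin mesons then become very large. Glozman [8] traced this swelling to the vanishing of the thermal factor at zero momentum. The spectrum is nevertheless stated to remain discrete, and this is presented as a signature of confinement [8, 9].

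Here we analyse the equations of [4, 5], with any decreasing $\sigma(T)$, and we find that the spectrum of the restored phase is not discrete. Moreover the mesons do not melt together at $T_c$: every channel empties earlier, and only high spins survive close to $T_c$. We work in the rainbow-ladder truncation, with mesons at rest and zero chemical potential.

## 2. The thermal factor and the infrared finite equations

For a running mass $m(p)$, the Matsubara sum of [4, 5] produces the factor
$$t(p)=1-n_p-\bar n_p=\tanh\frac{\sqrt{p^2+m^2}}{2T}.$$
The scenario solved in [3] has $t=1$. We write $\kappa=\sigma/2$, $w=f(p^2+m^2)$ and $u=wm$, where
$$f(y)=\frac{\tanh(\sqrt y/2T)}{\sqrt y}=4T\sum_{n\ge0}\frac1{y+\omega_n^2},\qquad \omega_n=(2n+1)\pi T. \tag{1}$$

In momentum space the distance $r$ is the operator $D=\sqrt{-\Delta_{\mathbf p}}$,
$$D\psi(\mathbf p)=\frac1{\pi^2}\,{\rm PV}\!\int d^3k\,\frac{\psi(\mathbf p)-\psi(\mathbf k)}{|\mathbf p-\mathbf k|^4}. \tag{2}$$
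The regularized potential $-\sigma e^{-\mu r}/\mu$ acts as $-\sigma/\mu+\sigma D$ when $\mu\to0$.

Let $\hat n=(\boldsymbol\alpha\cdot\mathbf p+\beta m)/\sqrt{p^2+m^2}$. The mass gap equation states that the one quark Hamiltonian $\boldsymbol\alpha\cdot\mathbf p+\beta m_0+(\kappa/\mu-\kappa D)(t\hat n)$ equals $E\hat n$. With $E=t(\kappa/\mu+U)$ it becomes
$$(\kappa D+U)\,u=m_0,\qquad(\kappa D+U)(w\,\mathbf p)=\mathbf p. \tag{3}$$

In the Bethe-Salpeter equation the same factor $t$ multiplies the potential [5, 8]. Let $PX=(X-\hat nX\hat n)/2$. The equal time amplitude $\Phi=P\Phi$ of a meson of mass $M$ obeys $(2E-M\hat n)\Phi=P(\sigma/\mu-\sigma D)(t\Phi)$. The regulator cancels, and $\Psi=t\Phi$ satisfies
$$\mathcal S\Psi=\frac{M}{2t}\,\hat n\,\Psi,\qquad\mathcal S=P(\kappa D+U)P. \tag{4}$$

We pose Eq. (4) on the space $\mathfrak h$ of amplitudes with finite potential and kinetic energy, $\|\Psi\|_{\mathfrak h}^2=\langle\Psi,(D+\langle p\rangle)\Psi\rangle$, where $\langle p\rangle=\sqrt{1+p^2}$. This space embeds compactly in $L^2$. The spectrum is the set of $M$ where $\mathcal S-M\hat n/2t:\mathfrak h\to\mathfrak h^*$ is not invertible. By the continuum we mean the essential spectrum, where this map is not Fredholm.

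When $\mathcal S$ is strictly positive, the values $1/M$ form the nonzero spectrum of
$$\mathcal K=\mathcal S^{-1/2}\,\frac{\hat n}{2t}\,\mathcal S^{-1/2}. \tag{5}$$
This operator is bounded and self-adjoint, by $1/t\le1+2T/p$ and Kato's inequality $D\ge2/(\pi p)$. Thus there is no boundary condition left to choose at $p=0$.

We need three properties of $D$. First, $D(w\mathbf p)=\mathbf p\,Dw-\nabla D^{-1}w$. Since $-\Delta D^{-1}w=Dw$, Gauss' theorem gives
$$U=\frac{1-\kappa(1+G)Dw}{w},\qquad Gg(p)=\frac1{p^3}\int_0^pk^2g(k)\,dk. \tag{6}$$

Second, $D(p^2+a^2)^{-1}=2a(p^2+a^2)^{-2}$. For a constant mass $c$, the function $w_c=f(p^2+c^2)$ thus has
$$Dw_c=4T\sum_{n\ge0}\frac{2a_n}{(p^2+a_n^2)^2},\qquad a_n^2=c^2+\omega_n^2. \tag{7}$$
Hence $Dw_c$ and $GDw_c$ are positive and decrease with $p$. At $c=p=0$ we have $Dw_0=3GDw_0=7\zeta(3)/(\pi^3T^2)$.

Third, for any positive $\chi$ we have the ground state inequality [10]
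$$\langle\psi,D\psi\rangle\ge\int|\psi|^2\,\frac{D\chi}{\chi}\,d^3p. \tag{8}$$
Indeed, the difference of the two sides is the double integral of $\chi(\mathbf p)\chi(\mathbf k)\,|(\psi/\chi)(\mathbf p)-(\psi/\chi)(\mathbf k)|^2/(2\pi^2|\mathbf p-\mathbf k|^4)$.

## 3. The mass gap equation at finite $T$ and chiral restoration

We first determine which quark propagator enters Eq. (4). A solution of Eq. (3) means a continuous radial $m$, tending to $m_0$ at infinity, with $u,w\in C^{1,\alpha}(\mathbb R^3)$ for some $\alpha>0$. Then $Dw\to0$ and $U/p\to1$ at infinity.

**The symmetric solution.** For $m_0=0$ there is always the solution $m=0$. Its stability is governed by
$$S_0=\kappa D+U_0=\frac1{w_0}-\kappa(W-D),\qquad W=\frac{(1+G)Dw_0}{w_0}.$$
By scaling, a pure number $\tau$ is defined by
$$\frac1{\kappa_c}=\sup_\psi\frac{\langle\psi,(W-D)\psi\rangle}{\langle\psi,\psi/w_0\rangle}=\frac{2\tau^2}{T^2}. \tag{9}$$
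Read as a Riemann sum, Eq. (7) gives $p^2Dw_0\to2/\pi$, so $pW\to4/\pi$. This exceeds the sharp Kato constant $2/\pi$, and the supremum is positive, which is the instability of [1]. Eq. (8) with $\chi=w_0$ bounds it by $GDw_0(0)$. Therefore
$$0<\tau^2\le\frac{7\zeta(3)}{6\pi^3}.$$

The lowest eigenvalue of $S_0$ has the sign of $T^2/\sigma-\tau^2$. The function $U_0-\langle p\rangle$, the derivatives of $U_0$ and the commutator $[D,\langle p\rangle^{1/2}]$ are bounded. The usual elliptic estimate then gives, for $\psi\in\mathfrak h$,
$$S_0\psi\in H^j\ \Longrightarrow\ \psi\in H^{j+1},\quad\langle p\rangle\psi\in H^j. \tag{10}$$
At $\kappa=\kappa_c$ the zero mode is thus smooth and vanishes at infinity. Being a ground state, it is positive and radial. We write it as $w_0\psi_0$.

**Three inequalities.** For $s\ge0$ let $w=f(p^2+s^2m^2)$, $u=wm$, and
$$\begin{aligned}R_s[m](p)&=m(1+G)Dw-Du\\&={\rm PV}\!\int_0^\infty\!dk\,\Big\{K_0\,[u(k)-u(p)]-m(p)K_1\,[w(k)-w(p)]\Big\}.\end{aligned} \tag{11}$$
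The gap equation is $m-m_0=\kappa R_1[m]$, while $\psi_0=\kappa_cR_0[\psi_0]$. The kernels are the angular integrals of Eq. (2), with the expansions (compare [11])
$$(K_0,K_1)=\begin{cases}\dfrac4{\pi k^2}\displaystyle\sum_{n\ge1}n\Big(\frac pk\Big)^{2n-2}\Big(1,\frac{2n+2}{2n+1}\Big),&k>p,\\[3mm]\dfrac{4k^2}{\pi p^4}\displaystyle\sum_{n\ge1}n\Big(\frac kp\Big)^{2n-2}\Big(1,\frac{2n-2}{2n-1}\Big),&k<p.\end{cases}$$
Both kernels are positive. They increase with $p$ for $p<k$ and decrease for $p>k$. The difference $K_1-K_0$ has the sign of $k-p$.

Let $h=-f'/f$. It decreases, because the sum in Eq. (1) is log-convex. Also $yh(y)=\frac12-q/\sinh2q$, with $q=\sqrt y/2T$, increases and stays below $\frac12$. In particular, when $m\geq0$ grows, $u$ increases and $w$ does not.

(a) *If $|m_1|\le m_2$ everywhere and $m_1(p)=m_2(p)$, then $R_s[m_1](p)\le R_s[m_2](p)$.* This is read directly from Eq. (11).

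(b) *If $m>0$ is nonincreasing and equals $c$ on $[p_1,p_2]$, then $R_1[m](p_2)\le R_1[m](p_1)$.* On that interval,
$$R_1[m]=c\,GDw_c+\int dk\,\{K_0[u-cw_c](k)+cK_1[w_c-w](k)\}.$$
Both brackets are nonnegative for $k<p_1$, zero on the interval, and nonpositive for $k>p_2$. Every term therefore decreases with $p$.

(c) *If $m>0$ is nonincreasing and $\lambda>s$, then*
$$R_1[\lambda m]\le\lambda g\,R_s[m],\qquad g=\frac{f(p^2+\lambda^2m^2)}{f(p^2+s^2m^2)}<1.$$
Here $-\log g=\int_{s^2}^{\lambda^2}m^2h(p^2+ym^2)\,dy$ decreases with $p$ and increases with $m$, so $g(p)$ is nondecreasing. Now
$$\lambda^{-1}R_1[\lambda m]-gR_s[m]=\int dk\,w(k)\,[g(k)-g(p)]\,[K_0m(k)-K_1m(p)],$$
and the two brackets have opposite signs on each side of $k=p$.

**The ultraviolet tail.** For $m_0=0$, any solution has
$$\lim_{p\to\infty}p^4m(p)=I\equiv\frac\kappa{\pi^2}\int u\,d^3k. \tag{12}$$
The proof uses only $(\kappa D+U)u=0$, $u\to0$ and $U/p\to1$, so it applies to $\psi_0$ as well.

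Since $D\langle p\rangle^{-4}=(3-p^2)\langle p\rangle^{-6}$, the function $\langle p\rangle^{-4}$ is a supersolution wherever $U>\kappa$. The maximum principle gives $|u|\le C\langle p\rangle^{-4}$.

Take a point $\mathbf p_0$ of large modulus $\Lambda$. Multiply $u$ by a smooth cutoff, equal to 1 within $\Lambda/3$ of $\mathbf p_0$ and to 0 beyond $\Lambda/2$. The product $v$ is $O(\Lambda^{-4})$. On the ball $|\mathbf p-\mathbf p_0|<\delta\Lambda$, Eq. (2) gives
$$(\kappa D+U)v=[I+O(\delta)+o(1)]\Lambda^{-4},\qquad U=[1+O(\delta)+o(1)]\Lambda.$$
Let $\chi\ge0$ be smooth, with $\chi(0)=0$ and $\chi=1$ outside the unit ball. For a large constant $C$, the functions
$$(I\pm C\delta)\Lambda^{-5}\pm C\Lambda^{-4}\chi\big((\mathbf p-\mathbf p_0)/\delta\Lambda\big)$$
bound $v$ outside the ball. Inside it they are a supersolution and a subsolution, because $D$ contributes only $O(\Lambda^{-5}/\delta)$. They therefore bound $v(\mathbf p_0)$. Letting $\Lambda\to\infty$ and then $\delta\to0$ proves Eq. (12).

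**Comparison of solutions.** We now apply a sweeping argument in the manner of [12]. Let $\tilde m\not\equiv0$ be any solution. Let $m$ be either a positive solution with the same $m_0\geq0$ (case $s=1$), or $\psi_0$ when $m_0=0$ and $\kappa\le\kappa_c$ (case $s=0$). Define
$$m_*(p)=\min_{k\le p}m(k),\qquad\lambda=\sup_p|\tilde m|/m_*,$$
and suppose that $\lambda>s$.

The supremum is finite and attained, because the ratio has a finite limit smaller than $\lambda$ at infinity:

- For $m_0>0$, a minimum $c<m_0$ of $m$ is excluded by (a) and $R_1[c]>0$. Hence $m_*\to m_0$ and the limit is 1.
- For $m_0=0$, Eq. (12) bounds the limit by $\int|\tilde u|/\int u$. This is less than $\lambda$, since $|\tilde u|\le\lambda m f(p^2+\lambda^2m^2)<\lambda u$.

Let $\pm\tilde m(p_2)=\lambda m_*(p_2)=\lambda c$, and choose $p_1\le p_2$ with $m(p_1)=c$. Near each of these points $m_*$ lies between two tangent $C^{1,\alpha}$ functions, so the integrals below converge. Applying (a), (b), (c) and (a) in turn,
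$$\lambda c-m_0\le\kappa R_1[\lambda m_*](p_2)\le\kappa R_1[\lambda m_*](p_1)\le\kappa\lambda g\,R_s[m](p_1).$$
For $s=0$ this reads $1\le g\kappa/\kappa_c$, which is false. For $s=1$ it reads $\lambda c(1-g)+m_0(\lambda g-1)\le0$, which is false because $1/\lambda<g<1$. So $\tilde m$ cannot exist in the first case, and $|\tilde m|\le m_*$ in the second.

**Result 1.** *For $m_0=0$ and $T\ge\tau\sqrt\sigma$, the only solution is $m=0$. For $T<\tau\sqrt\sigma$ this solution is unstable. For any $T>0$ and $m_0\ge0$ there is at most one positive solution, and it is nonincreasing.*

The numerical solution of [4, 5] vanishes continuously at a point corresponding to $\tau\simeq0.084$. Our proofs do not use this value.

## 4. The light-light meson spectrum in the chirally restored phase

We take $m_0=0$ and $T>\tau\sqrt\sigma$. Then $\hat n=\boldsymbol\alpha\cdot\hat{\mathbf p}$, $t=\tanh q$ with $q=p/2T$, and $\mathcal S>0$. The eight matrices anticommuting with $\hat n$ give the usual chiral channels [13],
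$$\begin{aligned}\eta=0:&\quad\Psi=(a+b\,\hat n)\,\Gamma\,Y_J,\qquad\Gamma=\beta\ \text{or}\ \beta\gamma_5,&&J\ge0,\\\eta=1:&\quad\Psi=(1\pm\gamma_5)\,\boldsymbol\Sigma\cdot(a\,\mathbf X_J\pm ib\,\hat{\mathbf p}\times\mathbf X_J),&&J\ge1.\end{aligned}$$
Here $a$ and $b$ are radial functions, and $\mathbf X_J$ is the vector harmonic of orbital momentum $J$. In each channel $\hat n$ exchanges $a$ and $b$.

The vectors $\hat{\mathbf p}Y_J$ and $\hat{\mathbf p}\times\mathbf X_J$ have orbital momentum $J+1$ with weight $\nu=(J+1-\eta)/(2J+1)$, and $J-1$ with weight $1-\nu$. If $D_\ell$ denotes $D$ in the partial wave $\ell$, Eq. (4) becomes
$$(\kappa D_J+U_0)\,a=\frac M{2t}\,b,\qquad\big(\kappa[\nu D_{J+1}+(1-\nu)D_{J-1}]+U_0\big)\,b=\frac M{2t}\,a. \tag{13}$$

Notice that $1/t=2T/p+\rho$, where $\rho=\coth q-1/q$ lies in $[0,1)$. At small $p$ the term containing the meson mass thus scales exactly like the confining potential.

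Let $\hat a(\xi)$ be the unitary Fourier transform of $p\,a$ in the variable $x=\log p$. The Mellin representation of $D_\ell$ [14, 15] is
$$\int\bar a\,D_\ell a\,p^2dp=\int e_\ell(\xi)\,|\hat a|^2d\xi,\qquad e_\ell(\xi)=2\left|\frac{\Gamma\big(\frac{\ell+2+i\xi}2\big)}{\Gamma\big(\frac{\ell+1+i\xi}2\big)}\right|^2.$$
The recurrence of the Gamma function gives $e_\ell e_{\ell+1}=(\ell+1)^2+\xi^2$. For $\tilde e=\nu e_{J+1}+(1-\nu)e_{J-1}$ we then have
$$e_J\,\tilde e=N+\xi^2,\qquad N=J(J+1)+1-\eta. \tag{14}$$
With $z=2TM/\sigma$, the quadratic form of Eq. (13) is
$$Q_M=\kappa\int d\xi\begin{pmatrix}\hat a\\\hat b\end{pmatrix}^{\!\dagger}\!\begin{pmatrix}e_J&-z\\-z&\tilde e\end{pmatrix}\!\begin{pmatrix}\hat a\\\hat b\end{pmatrix}+\int p^2dp\,\big[U_0(|a|^2+|b|^2)-M\rho\,{\rm Re}\,\bar ab\big]. \tag{15}$$
The determinant of the matrix is $N+\xi^2-z^2$. The spectrum is symmetric under $M\to-M$, so we take $M\ge0$.

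**Below the threshold.** For $z<\sqrt N$ the matrix is at least $(1-z/\sqrt N)\,{\rm diag}(e_J,\tilde e)$. Since $U_0/p\to1$ and $\rho$ is bounded, adding a multiple of the squared $L^2$ norm makes $Q_M$ coercive on $\mathfrak h$. This addition is compact, so $Q_M$ is Fredholm.

**At and above the threshold.** For $z\ge\sqrt N$ the matrix has a null vector $\mathbf v$ at $\xi_0=\sqrt{z^2-N}$. With a nonzero $\chi\in C_c^\infty(-1,1)$, let $\Psi_L$ have the components
$$(a,b)=\mathbf v\;p^{-1+i\xi_0}\,L^{-1/2}\,\chi\Big(L+\frac{\log p}L\Big). \tag{16}$$
When $L\to\infty$, the $\mathfrak h$ norm of $\Psi_L$ has a positive limit, and $\Psi_L\to0$ weakly. Its transform concentrates at $\xi_0$, so the first term of Eq. (15), applied to $\Psi_L$, tends to zero in $\mathfrak h^*$. So does the second term, because the support shrinks to $p=0$ and $\|\Psi_L\|_{L^2}\to0$. This is a singular sequence, and $Q_M$ is not Fredholm.

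**The number of bound states.** Let $\Omega=\sigma\sqrt N/2T$. By Eq. (5), the number of masses in $(0,\Omega)$ is the largest dimension of a subspace on which $Q_\Omega<0$.

At $z=\sqrt N$, the lower eigenvalue of the matrix is at least its determinant over its trace, hence at least $\delta\,\xi^2/(1+|\xi|)$ for some $\delta>0$. The second term of Eq. (15) can be negative only at bounded $p$. Thus $Q_\Omega$ is bounded below by the sum, over $y=pa$ and $y=pb$, of
$$\kappa\delta\int\frac{\xi^2}{1+|\xi|}\,|\hat y|^2d\xi-C\int_{-\infty}^{x_0}e^x|y|^2dx. \tag{17}$$
Split $y=y_<+y_>$ at $|\xi|=1$, and impose the single condition $y_<(0)=0$. The map from $y_<'$ to $e^{x/2}y_<$ on $x<x_0$ is Hilbert-Schmidt, because $\int^{x_0}e^x|x|\,dx<\infty$. The map from $y_>\in H^{1/2}$ to $e^{x/2}y_>$ on $x<x_0$ is compact. The negative term of Eq. (17) is therefore compact relative to the positive one, and $Q_\Omega\ge0$ on a subspace of finite codimension.

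**Result 2.** *In the restored phase, the positive spectrum of the channel $(J,\eta)$ consists of finitely many bound states and of the continuum*
$$M\ \ge\ \Omega_{J\eta}=\frac{\sigma}{2T}\sqrt{J(J+1)+1-\eta}\,. \tag{18}$$

The amplitudes (16) describe a quark and an antiquark arbitrarily far apart at finite energy. Intuitively, Pauli blocking reduces the string energy $\sigma r$ to $\sigma r\,p/2T$, which stays bounded when $p\sim1/r$. For the pion, the threshold is about $6\sqrt\sigma$ at $T=0.084\sqrt\sigma$, far above the ground state. It falls to about $2\sqrt\sigma$ at three times that temperature.

The location of the continuum does not depend on the detailed form of $t$. We used only that $1/t-1/(t'(0)p)$ is bounded and that $U$ is continuous with $U/p\to1$. For any such chirally symmetric state the threshold is $\sigma\,t'(0)\sqrt N$. This includes the scenario postponed in [3], whenever it has a symmetric solution with these properties.

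## 5. Melting temperatures with a $T$ dependent string tension

In units $T=1$, the form $Q_\Omega/\kappa$ depends on $\sigma$ only through the positive term $\kappa^{-1}\int(|a|^2+|b|^2)\,p^2dp/w_0$. Hence the number of bound states never increases with $T^2/\sigma$. There is thus a pure number $\theta_{J\eta}\ge0$ such that $Q_\Omega$ takes negative values exactly when $T^2/\sigma<\theta_{J\eta}$.

To estimate it, define
$$\phi(q)=\frac{q-\tanh q}{q^2},\qquad\phi_*=\max_{q>0}\phi(q)\simeq0.265.$$
The inequality $\tanh q\ge3q/(3+q^2)$ gives $\phi_*\le1/(2\sqrt3)$. From Eq. (6),
$$U_0-\frac{\Omega\rho}2=\frac1{w_0}\Big[1-\kappa(1+G)Dw_0-\frac{\sigma\sqrt N}{8T^2}\,\phi(q)\Big]. \tag{19}$$

**Upper bound.** At the threshold the first term of Eq. (15) is nonnegative. The second is nonnegative if the bracket of Eq. (19) is. With Eq. (7) this gives
$$\theta_{J\eta}\le\frac{14\zeta(3)}{3\pi^3}+\frac{\phi_*}8\sqrt N. \tag{20}$$
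For the pion channel, $\sqrt{\theta_{00}}<0.47$.

**Lower bounds.** For $J=0$ and $\kappa=\kappa_c$, take $a=w_0\psi_0$ and $b=\epsilon b_0$, with $b_0$ a nonnegative bump. The term of order $\epsilon^0$ in $Q_\Omega$ vanishes and the linear term is negative. Hence $\theta_{00}>\tau^2$, and the pion survives chiral restoration.

For large $J$, Stirling's formula gives $e_\ell=|\ell+1+i\xi|+O(1)$, uniformly in $\ell$ and $\xi$. With Eq. (14),
$$e_J+\tilde e-2\sqrt N=(\sqrt{e_J}-\sqrt{\tilde e})^2+2\sqrt{N+\xi^2}-2\sqrt N\le C\,\frac{1+\xi^2}J.$$
Set $T=1$ and take $a=b$, with $pa$ a normalized smooth bump in $x$, of width $J^{-1/2}$, centred at a maximum of $\phi$. The first term of Eq. (15) is then $O(\sigma)$. On the support $\phi\ge\phi_*-C/J$, and $(1+G)Dw_0>0$. Eq. (19) gives
$$Q_\Omega\le C\sigma+2\Big(1-\frac{\sigma\phi_*\sqrt N}8+C\sigma\Big)\int\frac{a^2}{w_0}\,p^2dp.$$
The last integral lies between positive constants independent of $J$. So $Q_\Omega<0$ whenever $1/\sigma<\phi_*\sqrt N/8-C'$, with $C'$ independent of $J$. This matches Eq. (20) up to an additive constant.

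Now let $\sigma(T)$ be continuous and nonincreasing, positive below $T_c$ and zero at $T_c$. Then $T^2/\sigma(T)$ increases strictly from 0 to $\infty$. It crosses $\tau^2$ at a unique temperature $T_\chi$, and $\theta_{J\eta}$ at a unique temperature $T_{J\eta}$.

**Result 3.** *For $T_\chi<T<T_c$, the channel $(J,\eta)$ has a bound state if and only if $T<T_{J\eta}$. Every $T_{J\eta}$ is strictly below $T_c$, and*
$$T_\chi<T_{00}<0.47\sqrt{\sigma(T_{00})},\qquad\frac{T_{J\eta}^2}{\sigma(T_{J\eta})}=\frac{\phi_*}8\,J+O(1). \tag{21}$$

The magnetization curve fitted in [3] has $\sigma(T)/\sigma(0)\sim\sqrt{3(1-T/T_c)}$ near $T_c$. For that curve, as $J\to\infty$,
$$1-\frac{T_{J\eta}}{T_c}\sim\frac13\Big(\frac{8\,T_c^2}{\phi_*\,\sigma(0)\,J}\Big)^2.$$
Eq. (21) also holds for the constant $\sigma$ of [4, 5]. Each channel then melts at a finite temperature although the potential never changes.

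## 6. The meson spectrum with a finite current quark mass

Consider any positive solution of the gap equation. Since $u>0$ and $(\kappa D+U)u=m_0\ge0$, Eq. (8) gives $\mathcal S\ge0$. Now $1/t$ is bounded, so $\mathcal S-M\hat n/2t$ is Fredholm of index zero for all $M$.

Suppose that Eq. (4) holds with $M$ not real. Its scalar product with $\Psi$ forces $\langle\Psi,\mathcal S\Psi\rangle=0$. Hence $\mathcal S\Psi=0$, and then $\Psi=0$. By the analytic Fredholm theorem the spectrum is real and discrete.

For $T>T_\chi$ and small $m_0>0$, a positive solution exists. Write $m=m_0+v$, with $v$ radial, $v\in H^2$ and $v/\langle p\rangle\in H^3$. All derivatives of $u$ and $w$ with respect to $\mathbf p$ and $m$ are $O(\langle p\rangle^{-1})$. The Sobolev inequalities then show that $v-\kappa R_1[m_0+v]$ is a $C^1$ map into $H^2$. Its derivative at $v=m_0=0$ is $v\mapsto S_0(w_0v)$, an isomorphism by Eq. (10).

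The implicit function theorem gives a solution with $v\to0$ when $m_0\to0$. Moreover $U-U_0=o(1)\langle p\rangle$, so $\kappa D+U$ is uniformly coercive. Testing $(\kappa D+U)u=m_0$ with the negative part of $u$ gives $u\ge0$. A zero of $u$ would have $Du\le0$, contradicting the same equation, so $u>0$.

Finally fix $M\ge\Omega_{J\eta}$ and an amplitude $\Psi_L$ of Eq. (16), whose support is compact and avoids $p=0$. When $m_0\to0$, $P\Psi_L\to\Psi_L$ in $H^1$ and $P$ converges strongly. Hence $(\mathcal S-M\hat n/2t)P\Psi_L$ converges in $L^2$ to its massless value, which is arbitrarily small in $\mathfrak h^*$ for large $L$. By uniform coercivity, the distance from $1/M$ to the spin $J$ spectrum of the self-adjoint operator $\mathcal K$ tends to zero.

**Result 4.** *For every positive solution of the gap equation the meson spectrum is real and discrete. For $T_\chi<T<T_c$, every $M\ge\Omega_{J\eta}$ is a limit of spin $J$ meson masses when $m_0\to0$.*

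## 7. Outlook

With Pauli blocking included, a linear potential no longer guarantees a discrete spectrum once the quark mass vanishes. The restored phase has the continuum of Eq. (18), which corrects the discreteness stated in [8, 9]. The common melting point $T_c$, obtained in [3] with $t=1$, is replaced by the spin dependent temperatures of Eq. (21), which accumulate at $T_c$ from below.

These are statements on the rainbow-ladder model and not on full QCD. We have not excluded eigenvalues embedded in the continuum. Below $T_\chi$ we proved that the positive solution is unique, while its existence rests on the numerical work of [4, 5].

Natural next steps are to compute $\theta_{J\eta}$ for the lowest spins, and to follow the melted states as possible resonances. The static-light mesons, whose thermal factors are different, require a separate study.

## References

[1] A. Amer, A. Le Yaouanc, L. Oliver, O. Pène and J.-C. Raynal, Phys. Rev. Lett. **50**, 87 (1983).

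[2] S. L. Adler and A. C. Davis, Nucl. Phys. B **244**, 469 (1984).

[3] P. Bicudo, N. Cardoso and M. Cardoso, PoS BORMIO2011 [arXiv:1105.0063].

[4] L. Ya. Glozman, A. V. Nefediev and R. F. Wagenbrunn, Phys. Lett. B **854**, 138707 (2024) [arXiv:2404.02606].

[5] L. Ya. Glozman, A. V. Nefediev and R. F. Wagenbrunn, Eur. Phys. J. C **85**, 462 (2025) [arXiv:2410.13297].

[6] A. Kocić, Phys. Rev. D **33**, 1785 (1986).

[7] M. Quandt, E. Ebadati, H. Reinhardt and P. Vastag, Phys. Rev. D **98**, 034012 (2018) [arXiv:1806.04493].

[8] L. Ya. Glozman, Eur. Phys. J. C **85**, 1358 (2025) [arXiv:2508.05277].

[9] L. Ya. Glozman, arXiv:2608.04563.

[10] R. L. Frank, E. H. Lieb and R. Seiringer, J. Amer. Math. Soc. **21**, 925 (2008).

[11] P. Bicudo, arXiv:1007.2044.

[12] M. A. Krasnosel'skii, *Positive Solutions of Operator Equations* (Noordhoff, Groningen, 1964).

[13] R. F. Wagenbrunn and L. Ya. Glozman, Phys. Rev. D **75**, 036007 (2007) [arXiv:hep-ph/0701039].

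[14] I. W. Herbst, Commun. Math. Phys. **53**, 285 (1977).

[15] D. Yafaev, J. Funct. Anal. **168**, 121 (1999); see also K. Bogdan and K. Merz, arXiv:2305.00881.
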